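# Coirreducible bicovariant calculi of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the coirreducible bicovariant first order differential calculi on the quantum group $G_q$, for $G$ simple and simply connected, with no restriction on their dimension or on $q\in\mathbb C^\times$. The inner ones correspond to dominant elements $t\neq1$ of the maximal torus, modulo an explicit linkage relation. At a root of unity they are supported on the semisimple conjugacy classes of a dual group. The number of non-inner ones is the rank of $G$ if $q$ is not a root of unity, one if $q=\pm1$, and zero otherwise. We also describe the inner coirreducible calculi on any cosemisimple Hopf algebra, which recovers Majid's classification in the factorisable case.

## 1 Introduction

Geometry on a quantum group $A$ starts from a choice of 1-forms, and one would like a list of the choices. Following Woronowicz [Wor], a *bicovariant calculus* is a pair $(\Gamma,\mathrm d)$ such that

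1. $\Gamma$ is an $A$-bimodule with commuting left and right coactions of $A$, which are bimodule maps;
2. $\mathrm d:A\to\Gamma$ is a derivation which respects both coactions;
3. $\Gamma=A\,\mathrm dA$.

Its dimension is that of its space of left-invariant forms. It is *coirreducible* if it is non-zero and has no proper non-zero quotient. We call it *inner* if $\mathrm da=\theta a-a\theta$ for a bi-invariant form $\theta$.

Majid [Ma1, Theorem 4.3] classified the coirreducible calculi under three hypotheses: $A$ is dual to a factorisable quantum group $H$, it has a Peter–Weyl decomposition, and the calculus is finite-dimensional. The calculi then correspond to the non-trivial irreducible representations $V$ of $H$ and have dimension $(\dim V)^2$. For the standard quantum groups $G_q$ this applies only formally. The exact statement for generic $q$, which includes a twist by the centre of $G$, is due to Baumann and Schmitt [BS], and to Heckenberger and Schmüdgen [HS] in types A and C. See also [Lee] for real $q$, [Ma3] for finite-dimensional factorisable Hopf algebras which are not semisimple, and [BM] for a recent dual approach. The classification theorems just cited all concern calculi of finite dimension.

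Our main result, Theorem 4.3, classifies the coirreducible calculi on $G_q$ with none of the three hypotheses. Each element $t$ of the maximal torus generates a quantum tangent space under the adjoint action. We determine which of the resulting calculi are coirreducible and when two of them coincide. We then show that there are no others, apart from the classical calculus and its analogue at $q=-1$. The finite-dimensional calculi form a countable subset of a family depending on $\operatorname{rank}G$ continuous parameters. For $q$ not a root of unity there are also $\operatorname{rank}G$ non-inner calculi, all of infinite dimension.

Section 2 translates the problem into one about two-sided ideals of the braided group. Section 3 treats arbitrary cosemisimple Hopf algebras and recovers Majid's theorem. Section 4 states the main result, and Sections 5 and 6 prove it away from and at roots of unity.

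The problem is close to the theory of quantum Harish-Chandra bimodules. For transcendental or positive $q$, Section 5 runs parallel to the quantum versions of Duflo's theory of primitive ideals in [Jos, VY]. We give a direct proof for every $q$ which is not a root of unity, by an algebraic form of Casselman's asymptotic method [CM]. At odd roots of unity, the principal block of bimodules has recently been studied by Vu [Vu]. We need all blocks and all orders. The group action in Section 6 is modelled on those in [DKP, AG].

## 2 Role of the braided group

We work over $\mathbb C$, with bijective antipodes. We write $\Delta a=a_1\otimes a_2$, $A^+=\ker\epsilon$ and $\mathbb N=\{0,1,\dots\}$. The adjoint coaction, and the corresponding action of $h\in A^*$, are
$$\mathrm{Ad}(a)=a_2\otimes(Sa_1)a_3,\qquad h\triangleright a=a_2\,h((Sa_1)a_3).$$
A *stable ideal* is a right ideal which is a subcomodule for $\mathrm{Ad}$.

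By [Wor], calculi correspond to stable ideals $I\subseteq A^+$. The left-invariant forms are $A^+/I$, and quotient calculi correspond to larger ideals. The calculus is inner if and only if $A^+/I$ has an invariant element $\theta$ with $\theta a=a+I$ for all $a\in A^+$.

**Lemma 2.1.** *The map $M\mapsto M\cap A^+$ is a bijection from the maximal stable ideals $M\ne A^+$ of $A$ to the ideals of the inner coirreducible calculi.*

**Proof.** If $M\not\subseteq A^+$ is stable, then $A^+/(M\cap A^+)\cong A/M$ as modules and comodules, and the class of $1$ serves as $\theta$. Conversely, given $\theta$, lifted to $A^+$, the space $M=I+\mathbb C(1-\theta)$ is a stable ideal with $M\cap A^+=I$. If distinct maximal $M,M'\neq A^+$ gave the same $I$, we would have $A/M'\cong M/I\cong A/A^+$, and so $M'=A^+$. ∎

For a character $t$ of $A$, let $J(t)$ be the largest $\mathrm{Ad}$-subcomodule of $\ker t$. It is a stable ideal, since $\mathrm{Ad}(ab)=a_2b_2\otimes(Sb_1)(Sa_1)a_3b_3$. We write $\Gamma_t$ for the calculus with ideal $J(t)\cap A^+$.

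Now let $A$ have a dual quasitriangular structure $\mathcal R$, with the conventions of [Ma2]. Put $l^+(a)=\mathcal R(a\otimes\cdot)$ and $l^-(a)=\mathcal R(\cdot\otimes a)$. Then $l^\pm(A)$ and $l^-(A)l^+(A)$ are Hopf subalgebras of $A^\circ$.

Majid's *braided group* $B$ is the comodule algebra $(A,\mathrm{Ad})$ with product $a\bullet b=a_2b_2\mathcal R((Sa_1)a_3\otimes Sb_1)$ [Ma2, §7.4]. The axioms for $\mathcal R$ give
$$a\bullet b=(l^-(Sb_1)\triangleright a)\,b_2,\qquad b\bullet a=(l^+(b_2)\triangleright a)\,b_1,\tag{2.1}$$
$$ab=(l^-(b_1)\triangleright a)\bullet b_2=b_1\bullet(l^+(Sb_2)\triangleright a).\tag{2.2}$$
So $N\bullet B=NA$ if the subspace $N$ is stable under $l^-(A)$, and $B\bullet N=NA$ if it is stable under $l^+(A)$. In particular, the stable ideals are the $\mathrm{Ad}$-stable two-sided ideals of $B$, and invariant elements are central in $B$.

The quantum Killing form $\mathcal Q(a)=l^-(a_1)l^+(a_2)$ is an algebra map $B\to A^\circ$. It satisfies
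$$\mathcal Q(h\triangleright a)=h_1\mathcal Q(a)Sh_2,\qquad\Delta\mathcal Q(a)=l^-(a_1)l^+(a_3)\otimes\mathcal Q(a_2).\tag{2.3}$$

**Lemma 2.2.** *For a character $t$ of $A$, the ideal $J_0(t)=\{a:t(B\bullet a\bullet B)=0\}$ of $B$ is the largest subspace of $\ker t$ stable under $l^\pm(A)$. Explicitly,*
$$J_0(t)=\{a:t(l^-(A)l^+(A)\triangleright a)=0\}.$$

**Proof.** The maps $b\mapsto b_1t(b_2)$ and $b\mapsto t(b_1)b_2$ are bijective. By (2.1), $t(a\bullet B)=0$ is therefore equivalent to $t(l^-(A)\triangleright a)=0$, and $t(B\bullet a)=0$ to $t(l^+(A)\triangleright a)=0$. Since $B$ is a module algebra, $l^+(A)\triangleright(a\bullet B)$ and $(l^+(A)\triangleright a)\bullet B$ have the same span. The formula follows. ∎

Thus $J(t)\subseteq J_0(t)\subseteq\ker t$.

## 3 Calculi on cosemisimple quantum groups

Here we keep only the Peter–Weyl hypothesis. Let $C$ be the algebra of $\mathrm{Ad}$-invariant elements of $A$. The following elementary fact appears in other forms in [Zhu, DFY].

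**Proposition 3.1.** *If $A$ is cosemisimple, then $M\mapsto M\cap C$ is a bijection from maximal stable ideals of $A$ to maximal right ideals of $C$. Hence the inner coirreducible calculi correspond to the maximal right ideals of $C$ other than $C^+=C\cap A^+$.*

**Proof.** Let $\natural:A\to C$ be the invariant projection. It is left $C$-linear, because left multiplication by $C$ commutes with $\mathrm{Ad}$. Also $\natural(N)=N\cap C$ for every stable ideal $N$.

Given a maximal right ideal $\mathfrak m\subset C$, let $M(\mathfrak m)$ be the sum of all stable ideals $N$ with $\natural(N)\subseteq\mathfrak m$. One of these is $\mathfrak mA$, so $M(\mathfrak m)\cap C=\mathfrak m$. Any larger stable ideal meets $C$ in a larger right ideal and so contains $1$. Conversely, every proper stable ideal lies in some $M(\mathfrak m)$. ∎

If $A$ is also finite-dimensional, its quantum double is semisimple. Then $A/I\to A/A^+$ splits, so every calculus is inner. The coirreducible calculi therefore correspond to a non-trivial simple $C$-module together with a line in it.

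For functions on a finite group this gives the non-trivial conjugacy classes. For a group algebra it gives the projective spaces of [Ma1, Proposition 3.2]. In the factorisable case, $\mathcal Q$ identifies $B$ with $H=A^*$ and $C$ with its centre, so $A/M\cong\operatorname{End}V$ for an irreducible $H$-module $V$. This is Majid's theorem.

## 4 Calculi on the standard quantum groups

Let $G$ be a simply connected simple complex group of rank $r$. We use the usual notations $T$, $W$, $\Phi\supset\Phi^+$, $\alpha_i$, $\omega_i$, $\rho$, and $Q\subseteq P$ for the root and weight lattices. Short roots have $(\alpha,\alpha)=2$, and we put $q_\alpha=q^{(\alpha,\alpha)/2}$ and $q_i=q_{\alpha_i}$. We fix a root of $q$ so that $q^{(\lambda,\mu)}$ is defined on $P$. Let $K_\lambda=q^\lambda\in T$ be given by $\mu(q^\lambda)=q^{(\lambda,\mu)}$.

Let $U$ be Lusztig's divided power algebra [Lu1], with the $K_\lambda$ adjoined and
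$$\Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad\Delta F_i=F_i\otimes K_{-\alpha_i}+1\otimes F_i.$$
The Hopf algebra $A=G_q$ is spanned by the matrix coefficients of the finite-dimensional $P$-graded $U$-modules. It is the specialisation of a Hopf algebra over $\mathbb Z[v^{\pm1}]$ [Lu2]. Each $t\in T$ is a character of $A$. We have [CP, §8.3]
$$\mathcal R=q^{(\cdot,\cdot)}\prod_{\alpha>0}\sum_{n\ge0}\gamma_{\alpha,n}F_\alpha^{(n)}\otimes E_\alpha^{(n)},\tag{4.1}$$
where $\gamma_{\alpha,n}$ is a non-zero multiple of $\prod_{j=1}^n(q_\alpha^{2j}-1)$.

Write $\mathsf M(\eta)$ and $\mathsf L(\eta)$ for the Verma and irreducible modules of highest weight $\eta\in P$, with highest vector $v_\eta$. For dominant $\lambda$, let $c_\lambda$ be the diagonal coefficient of the lowest weight vector of $\mathsf L(\lambda)^*$. Then $l^\pm(c_\lambda)=K_{-\lambda}$ and $\mathcal Q(c_\lambda)=K_{-2\lambda}$.

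Let $A=\bigoplus_{\mu\in Q}A_\mu$ be the decomposition into adjoint weight spaces. If $b\in A_0$, then $\mathcal Q(b)$ acts on a highest vector of weight $\eta$ by the scalar $q^{2\eta}(b)$.

Choose a total order on the group $Q$ in which the $\alpha_i$ are positive, and put
$$\mathfrak n=\sum_{\mu\ne0}A_\mu A=B\bullet A_{>0}+A_{<0}\bullet B.$$
The equality holds because $l^+(A)$ preserves $A_{>0}$ and $l^-(A)$ preserves $A_{<0}$. Every $t\in T$ vanishes on $\mathfrak n$, and (2.1) gives
$$a\bullet b\equiv ab\equiv b\bullet a\pmod{\mathfrak n}\qquad(a\in A_0,\ b\in A).\tag{4.2}$$

**Lemma 4.1.** *For $t\in T$, the left $B$-module $V_t=B/\{b:t(B\bullet b)=0\}$ has annihilator $J_0(t)$. If it is finite-dimensional, then $B/J_0(t)=\operatorname{End}V_t$ and $J_0(t)+\mathfrak n=\ker t$.*

**Proof.** The first claim is the definition of $J_0(t)$. The module is graded, with weights $\le0$, and by (4.2) its zero weight space is spanned by the class of $1$. So every non-zero graded submodule contains $1$. A finite-dimensional graded-simple module is simple, whence $B/J_0(t)=\operatorname{End}V_t$. The image of $\mathfrak n$ consists of the matrices whose top diagonal entry vanishes, and that entry is $t$. ∎

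For $t\in T$ put $\tilde t=tq^{2\rho}$ and $w\cdot t=w(\tilde t)q^{-2\rho}$. The *integral roots* of $t$ form a root subsystem
$$\Phi_t=\{\alpha\in\Phi:\alpha(t)\in q_\alpha^{2\mathbb Z}\},\qquad\Phi_t^+=\Phi_t\cap\Phi^+.$$
We write $W_t$ for its Weyl group, and note that $\Phi_{w\cdot t}=w\Phi_t$.

- We call $t$ *dominant* if $\alpha(\tilde t)\in q_\alpha^{2\mathbb N}$ for all $\alpha\in\Phi_t^+$. At a root of unity every $t$ is dominant.
- We say $t'$ is *linked* to $t$ if $t'=w\cdot t$ for some $w\in W$ with $w\Phi_t^+\subseteq\Phi^+$.

**Lemma 4.2.** *Suppose that $\beta(\tilde t)\notin\{q_\beta^2,q_\beta^4,\dots\}$ for every $\beta>0$ with $w\beta<0$. Then $J(t)\subseteq J(w\cdot t)$. In particular, $J(t)=J(t')$ if $t'$ is linked to $t$.*

**Proof.** By induction along a reduced word we may take $w=s_i$. Put $y=\alpha_i(\tilde t)$. It suffices to prove, for $b\in A_0$, that
$$(s_i\cdot t)(b)=t(b)+\sum_{k\ge1}(-q_i)^k\,\frac{y-1}{y-q_i^{2k}}\;t\big(E_i^{(k)}F_i^{(k)}\triangleright b\big).\tag{4.3}$$
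This is a form of the dynamical Weyl group action [EV].

The sum is finite. After clearing denominators, (4.3) is an identity of Laurent polynomials in $t$ over $\mathbb Z[v^{\pm1}]$. We may therefore take $q=v$ and $t=q^{2\eta}$, with $m=\langle\eta+\rho,\alpha_i^\vee\rangle$ large. The coefficient in (4.3) is then $(-1)^k[m]/[m-k]$, in $q_i$-integers.

In $\mathsf M(\eta)$ the vector $F_i^{(m)}v_\eta$ is a highest vector, on which $\mathcal Q(b)$ acts by $(s_i\cdot t)(b)$. By (2.3), $\mathcal Q(b)h=h_2\mathcal Q(S^{-1}h_1\triangleright b)$. For $h=F_i^{(m)}$ the powers of $q_i$ cancel, leaving
$$\mathcal Q(b)F_i^{(m)}v_\eta=\sum_k(-1)^kF_i^{(m-k)}\mathcal Q(F_i^{(k)}\triangleright b)v_\eta.$$
Here $\mathcal Q(F_i^{(k)}\triangleright b)v_\eta$ is a multiple of $F_i^{(k)}v_\eta$. Applying $E_i^{(k)}$ shows that the multiple is $t(E_i^{(k)}F_i^{(k)}\triangleright b)/{m-1\brack k}$. Since ${m\brack k}/{m-1\brack k}=[m]/[m-k]$, we obtain (4.3).

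For the last claim, apply the first to $w$ and to $w^{-1}$. ∎

We can now state the main result.

**Theorem 4.3.** *Let $G$ be simple and simply connected of rank $r$, and let $q\in\mathbb C^\times$ be arbitrary. The coirreducible bicovariant calculi on $G_q$, of any dimension, are as follows.*

**(a)** *The inner ones are the $\Gamma_t$ with $t\ne1$ dominant. Two of these, $\Gamma_t$ and $\Gamma_{t'}$, are isomorphic if and only if $t'$ is linked to $t$.*

**(b)** *If $q$ is not a root of unity, there are exactly $r$ non-inner ones, namely the $\Gamma_t$ with $t=s_i\cdot1=q^{-2\alpha_i}$. If $q=\pm1$ there is exactly one, of dimension $\dim G$. At all other roots of unity there is none.*

**(c)** *For $t\neq1$, the calculus $\Gamma_t$ is finite-dimensional if and only if $\alpha_i(t)\in q_i^{2\mathbb N}$ for all $i$. Its dimension is then $(\dim V_t)^2$.*

Note that $J(1)=A^+$ and that $1$ is linked only to itself. By Lemma 2.1, part (a) will follow once we know that the maximal stable ideals are the $J(t)$ with $t$ dominant, modulo linkage.

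## 5 Calculi away from roots of unity

In this section $q$ is not a root of unity. Then $A=\bigoplus_\lambda A(\lambda)$, where $A(\lambda)$ is the coefficient space of $\mathsf L(\lambda)^*$. Under the adjoint action, $A(\lambda)\cong\mathsf L(\lambda)\otimes\mathsf L(\lambda)^*$ is generated by $c_\lambda$.

The algebra $C$ has a basis of quantum traces $\tau_\lambda\in A(\lambda)$, with $t(\tau_\lambda)=\operatorname{tr}_{\mathsf L(\lambda)^*}(\tilde t)$. So its maximal ideals are the $C\cap\ker t$, and they correspond to the orbits $W\cdot t$.

Suppose $b$ is a matrix coefficient $\langle\xi,\cdot\,x\rangle$ of adjoint weight $-\gamma$, with $x$ of weight $\kappa$. By (4.1) there is $y_b\in U^-$ of weight $-\gamma$, independent of $\eta$, with
$$\mathcal Q(b)v_\eta=q^{(\gamma,\eta)}\kappa(q^{2\eta})\,y_bv_\eta.$$
Put $\beta_b(t)=\kappa(t)y_b$ and extend linearly in $b$. For $b\in A_0$ we have $\beta_b(t)=t(b)$. If $\eta$ is dominant and $p_\eta\in\operatorname{End}\mathsf L(\eta)$ is the projection on the highest weight line, then
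$$\mathcal Q(b)p_\eta=\operatorname{ad}\big(\beta_b(q^{2\eta})\big)p_\eta.\tag{5.1}$$

**Lemma 5.1.** *Let $I$ be a stable ideal containing a maximal ideal of $C$. Let $f:A\to V$ be a non-zero $U$-map to a finite-dimensional module, with $f(I)=0$. Then there are $t\in T$ and a non-zero $v$ in the zero weight space $V[0]$ such that $\beta_b(t)v=0$ for all $b\in I$. In particular, $I\subseteq J(t)$.*

**Proof.** Put $\varphi(\lambda)=f(c_\lambda)\in V[0]$ and $z_i=q^{2(\lambda,\alpha_i)}$. We write $\lambda\gg0$ if $\lambda$ is dominant and far from all the walls.

*Step 1: difference equations.* Fix $b\in\sum_\mu A(\mu)$, the sum being finite, and let $\mathcal N$ be the set of weights of the corresponding $\mathsf L(\mu)$. We claim that there are polynomials $D(z)$ with $D(0)=1$, and $p_\nu(z)$ with values in $\operatorname{Hom}(V[0],V)$, such that for $\lambda\gg0$
$$D(z)f(b\bullet c_\lambda)=\sum_{\nu\in\mathcal N}p_\nu(z)\varphi(\lambda+\nu),\qquad\sum_{\nu\in\mathcal N}\nu(t)^{-1}p_\nu(0)=\beta_b(t)|_{V[0]}.\tag{5.2}$$
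Indeed, $b\bullet c_\lambda\in\sum_\nu A(\lambda+\nu)=\sum_\nu U\triangleright c_{\lambda+\nu}$. So there are $a_\nu(\lambda)\in\operatorname{Hom}(V[0],V)$ such that
$$f'(b\bullet c_\lambda)=\sum_\nu a_\nu(\lambda)f'(c_{\lambda+\nu})\tag{5.3}$$
for every $U$-map $f':A\to V$.

For $\eta\gg0$ and any $v\in V[0]$ there is a $U$-map $g:\operatorname{End}\mathsf L(\eta)\to V$ with $g(p_\eta)=v$. This follows from the presentation of $\mathsf L(\eta)\otimes\mathsf L(\eta)^*$ in [Lu1, §23.3]. Take $f'=g\circ\mathcal Q$. On $\mathsf L(\eta)$, the operator $q^{2(\lambda,\eta)}K_{-2\lambda}$ is a polynomial in $z$ with constant term $p_\eta$. After multiplication by $q^{2(\lambda,\eta)}$, the vectors $f'(c_{\lambda+\nu})$ and $f'(b\bullet c_\lambda)$ are therefore polynomials in $z$. By (5.1), their constant terms are $q^{-2(\nu,\eta)}v$ and $\beta_b(q^{2\eta})v$.

Choose $|\mathcal N|$ weights $\eta\gg0$ for which the matrix $(q^{-2(\nu,\eta)})$ is invertible, and let $v$ run over a basis of $V[0]$. Then (5.3) becomes a square linear system for the $a_\nu(\lambda)$, polynomial in $z$ and invertible at $z=0$. Cramer's rule gives the first equation in (5.2), and the second at the chosen points $t=q^{2\eta}$. Both sides of the second are combinations of the $\nu(t)^{-1}$ with $\nu\in\mathcal N$, so it holds for all $t$.

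*Step 2: a finitely generated module.* Consider scalar functions of $\lambda$, identifying those which agree for $\lambda\gg0$. Localise this $\mathbb C[z]$-module at $z=0$. Let $\mathcal M$ be the submodule generated, over the local ring, by the components of all the shifts $\varphi(\cdot+\nu)$, $\nu\in P$. The shifts act on $\mathcal M$ semilinearly.

The element $\tau_{\omega_i}$ is congruent to a scalar modulo $I$. In (5.2) for $b=\tau_{\omega_i}$, each $p_{w\omega_i}(0)$ is a non-zero scalar. So we can solve for $\varphi(\cdot+w\omega_i)$ in terms of the $\varphi(\cdot+w\gamma)$, where $\gamma\ne\omega_i$ is zero or a weight of $\mathsf L(\omega_i)$.

Now shift by $w\nu$, where $\nu$ is dominant and $\langle\nu,\alpha_i^\vee\rangle\ge1$. We have $|\nu+\gamma|<|\nu+\omega_i|$, since $|\gamma|\le|\omega_i|$ and $(\nu,\omega_i-\gamma)>0$. By induction on the norm, $\mathcal M$ is generated by the shifts by $W$-conjugates of dominant weights with all coordinates at most $1$. Hence it is finitely generated.

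*Step 3: $\mathcal M\ne0$.* Otherwise $D(z)\varphi(\lambda)=0$ for $\lambda\gg0$, for some polynomial with $D(0)=1$. Along $\lambda=n\rho+\nu$, $D(z)$ is a non-zero polynomial in $q^{2n}$. So for each $\nu$, the map $f$ vanishes on $A(n\rho+\nu)$ for large $n$.

Let $I\supseteq C\cap\ker t_0$. For any $b\in A$ and large $n$ we get
$$t_0(\tau_{n\rho})f(b)=f(b\bullet\tau_{n\rho})=0.$$
But $\mathsf L(n\rho)^*$ has character $e^{-n\rho}\prod_{\alpha>0}(1+e^\alpha+\dots+e^{n\alpha})$, which at any given point is non-zero for infinitely many $n$. Hence $f=0$, a contradiction.

*Step 4.* By Nakayama's lemma, $\mathcal M/\sum z_i\mathcal M$ is non-zero and finite-dimensional. Choose a non-zero functional $\psi$ on it which is a joint eigenvector for the shifts, and write its eigenvalues as $\nu(t)^{-1}$. Applying $\psi$ to the components of $\varphi$ gives a vector $v\in V[0]$, which is non-zero. For $b\in I$ the left side of the first equation in (5.2) vanishes. Applying $\psi$ to the right side gives $\beta_b(t)v=0$.

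Taking $b$ of weight zero shows that $t(I)=0$. ∎

**Proposition 5.2.** *Parts (a) and (c) of Theorem 4.3 hold if $q$ is not a root of unity.*

**Proof.** For $\alpha\in\Phi_t$ write $\alpha(\tilde t)=q^{2n(\alpha)}$. Then $n$ extends to a linear functional, and $w\cdot t$ is dominant exactly when $n\ge0$ on $\Phi_t\cap w^{-1}\Phi^+$. So every orbit contains a dominant element.

Any two positive systems of $\Phi_t$ on which $n\ge0$ are conjugate by a product of reflections $s_\alpha$ with $n(\alpha)=0$. These reflections fix $\tilde t$. Hence two dominant elements lie in the same orbit if and only if they are linked.

Let $t$ be dominant, and let $M$ be the maximal stable ideal over $C\cap\ker t$ given by Proposition 3.1. Apply Lemma 5.1 to the invariant projection $A\to A/M\to\mathbb C$. We get $M\subseteq J(t')$, where necessarily $t'\in W\cdot t$. Since $t$ is dominant, Lemma 4.2 gives $J(t')\subseteq J(t)$. Hence $M=J(t)$, and (a) follows from Proposition 3.1.

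For (c), the annihilator of $J(t)$ contains the elements $(Sh_1)th_2$. For $h=E_i^n$ these are
$$\prod_{j=0}^{n-1}\big(\alpha_i(t)q_i^{-2j}-1\big)\,(K_{-\alpha_i}E_i)^nt.$$
They are linearly independent unless $\alpha_i(t)\in q_i^{2\mathbb N}$.

If this condition holds for all $i$, then $t$ is a central element of $G$ times $q^{2\lambda}$, with $\lambda$ dominant. Translation by a central element commutes with $\mathrm{Ad}$, and $J(q^{2\lambda})$ contains the annihilator in $B$ of $\mathsf L(\lambda)$. So $J(t)$ has finite codimension. Finally, $l^\pm(A)$ generate $U$, so $J(t)=J_0(t)$ by Lemma 2.2, and Lemma 4.1 gives the dimension. ∎

**Proposition 5.3.** *Part (b) of Theorem 4.3 holds if $q$ is not a root of unity.*

**Proof.** Put $J_i=J(s_i\cdot1)$. By Lemma 4.2, $C^+\subseteq J_i\subsetneq A^+$. We make three claims.

*(i) The ideal $I$ of a non-inner coirreducible calculus contains $C^+$.*

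Suppose $c\in C^+\setminus I$, so that $A^+=I+cA$. The stable ideal $I+cA^+$ is either $A^+$ or $I$. In the first case $c\equiv c^2c'$ modulo $I$, and applying $\natural$ we may take $c'\in C$. Then $\theta=cc'$ makes the calculus inner.

In the second case $A^+/I=\mathbb Cc$ is dual to a non-zero central primitive element of $A^\circ$. This element acts on each irreducible comodule by a scalar, and the scalars add under tensor products. Some tensor power of each irreducible contains the trivial comodule, so all the scalars vanish. This is a contradiction.

*(ii) Any stable ideal $I$ with $C^+\subseteq I\subsetneq A^+$ lies in some $J_i$.*

The space $A^+/I$ has no invariants, so Lemma 5.1 applies with $V$ irreducible and non-trivial. It gives $v$ and $t=w\cdot1$. If $w\neq e$, write $w=w's_i$ with $w'$ shorter than $w$. Lemma 4.2, applied to $w'^{-1}$, gives $I\subseteq J(t)\subseteq J_i$.

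If $t=1$, choose $i$ with $F_iv\ne0$. Let $b\in I\cap A_0$ and $b'=F_i\triangleright b$. Then $\beta_{b'}(1)$ is a multiple of $F_i$ which kills $v$, so it is zero. In $\mathsf M(0)$ we get
$$0=\mathcal Q(b')v_0=\big(F_i\mathcal Q(b)-\mathcal Q(b)F_i\big)v_0=-(s_i\cdot1)(b)\,F_iv_0.$$
Hence $I\subseteq J_i$.

*(iii) If $i\ne j$, then $J_i\not\subseteq J_j$.*

We use the translation principle as in [Hum, Ch. 7]. First, $J(q^{2\eta})$ is the annihilator in $B$ of $\mathsf L(\eta)$. Indeed, the annihilator is a stable subspace of $\ker q^{2\eta}$, while $\mathcal Q(J(q^{2\eta}))\mathsf L(\eta)$ is a submodule without the weight $\eta$.

By (2.3), an inclusion of annihilators in $B$ persists after tensoring on the left with $\mathsf L(\omega_j)^*$. Let $\vartheta X$ be the component of $\mathsf L(\omega_j)^*\otimes X$ with the generalised central character of the weight $-\omega_j$. It suffices to show that $\vartheta\mathsf L(s_j\cdot0)\ne0=\vartheta\mathsf L(s_i\cdot0)$.

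The functor $\vartheta$ is exact, and $\vartheta\mathsf M(w\cdot0)\cong\mathsf M(w\cdot(-\omega_j))$ by the usual Verma filtration. The stabiliser of $-\omega_j$ under the dot action is $\{e,s_j\}$. In the character of $\mathsf L(s_j\cdot0)$, the Verma modules $\mathsf M(0)$ and $\mathsf M(s_j\cdot0)$ have coefficients $0$ and $1$. So $\vartheta\mathsf L(s_j\cdot0)\neq0$.

On the other hand, the Serre relation shows that $F_i^{1-a_{ij}}F_jv_0\in U^-F_iv_0$ in $\mathsf M(0)$. This gives a proper inclusion $\mathsf M(s_is_j\cdot0)\subset\mathsf M(s_i\cdot0)$, which $\vartheta$ turns into an isomorphism. So $\vartheta\mathsf L(s_i\cdot0)=0$.

By (ii) and (iii), the $J_i$ are distinct and maximal among stable ideals properly contained in $A^+$. Their calculi have no non-zero bi-invariant forms, so they are not inner. By (i) and (ii) there are no others. ∎

## 6 Calculi at roots of unity

Now let $q$ be any root of unity. Let $\ell_\alpha$ be the order of $q_\alpha^2$, put $\ell_i=\ell_{\alpha_i}$, and set
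$$Q^*=\bigoplus_i\mathbb Z\ell_i\alpha_i=\{\mu\in Q:q^{2(\mu,\lambda)}=1\text{ for all }\lambda\in P\}.$$
This lattice is $W$-stable, so $n\alpha\in Q^*$ if and only if $\ell_\alpha\mid n$.

We first remove some signs by a twist of the kind used in [Vu, §2]. Choose a bicharacter $\sigma$ of $P$, with values in roots of unity, such that $\sigma(\alpha_i,\alpha_j)=q^{(\alpha_i,\alpha_j)}$ for $i<j$ and $\sigma(\alpha_i,\alpha_j)=1$ otherwise. Give the coalgebra $A$ the product $\sigma(a_1,b_1)a_2b_2\sigma^{-1}(a_3,b_3)$.

Twisting preserves the lattice of calculi [MO]. Explicitly, let $\Xi$ multiply a matrix coefficient of left weight $\lambda$ and right weight $\mu$ by $\sigma(\lambda,\lambda-\mu)$. Then $\Xi$ intertwines the two adjoint coactions. For bihomogeneous $a,b$, the twisted product of $\Xi(a)$ and $b$ differs from $\Xi(ab)$ by a scalar which depends on $a$ only through its adjoint weight. So $\Xi$ matches the stable ideals. It fixes each functional $t\in T$, and the algebra generated by $T$ and $l^\pm(A)$ is unchanged. Hence $\Xi$ also matches the ideals $J(t)$ and $J_0(t)$.

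From now on $A$ denotes the twisted Hopf algebra. Lemmas 4.1 and 4.2 remain valid. The toral part of $\mathcal R$ becomes
$$\chi(\lambda,\mu)=q^{(\lambda,\mu)}\sigma(\mu,\lambda)\sigma(\lambda,\mu)^{-1},$$
and our choice of $\sigma$ gives $\chi(Q^*,Q)=\chi(Q,Q^*)=1$.

Let $\mathcal E$ be the category of comodules with all weights in $Q^*$, and $Z\subseteq A$ its Hopf algebra of coefficients. For $\lambda\in P$, let $A^{[\lambda]}$ be the coefficient space of the comodules with weights in $\lambda+Q$. Put $A'=A^{[0]}$, so that $\mathrm{Ad}(A)\subseteq A\otimes A'$.

Only the terms with $n<\ell_\alpha$ survive in (4.1). So $l^\pm(A)$ are finite-dimensional, and by Lemma 2.2 so is every $V_t$. The terms with $0<n<\ell_\alpha$ vanish on $\mathcal E$. Hence $\mathcal R$ reduces to $\chi$ on $Z\otimes A$ and $A\otimes Z$, and is trivial on $Z\otimes A'$ and $A'\otimes Z$. It follows that $Z$ is central in $A'$ and in $B$, with $b\bullet z=bz$.

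We use the quantum Frobenius in the form proved by Negron for all roots of unity [Neg]. It says that the maximal Tannakian subcategory of the Müger centre of the comodule category is equivalent to the representation category of a semisimple group with roots $\ell_\alpha\alpha$. The equivalence is symmetric monoidal and preserves weights.

Our $\mathcal E$ lies in this subcategory and corresponds to the representations of the adjoint form $\check G$. By uniqueness of symmetric fibre functors, $Z=\mathbb C[\check G]$. The group $\check G$ is simple, with Weyl group $W$ and maximal torus $\check T=\operatorname{Hom}(Q^*,\mathbb C^\times)$. Write $t\mapsto\bar t$ for the isogeny $T\to\check T$, and $\mathfrak m_g\subset Z$ for the ideal of $g\in\check G$.

**Lemma 6.1.** *The algebras $A$ and $A'$ are finitely generated projective $Z$-modules. There is a finite-dimensional Hopf subalgebra $u\subset A^\circ$, contained in the algebra generated by $T$ and $l^\pm(A)$, such that*
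$$(A/Z^+A)^*=u,\qquad(A'/Z^+A')^*=u|_{A'}.$$
*Every character of $A$ which vanishes on $\mathfrak n$ belongs to $T$.*

**Proof.** Let $u$ be generated by $\ker(T\to\check T)$ and the subcoalgebras
$$\chi(\cdot,\lambda)^{-1}l^-(A^{[\lambda]}),\qquad\chi(\lambda,\cdot)^{-1}l^+(A^{[\lambda]}),$$
where $\lambda$ runs over representatives of $P/Q$. It lies in the product of $l^-(A)l^+(A)$ with the group algebra of a finite subgroup of $T$. So it is a finite-dimensional Hopf subalgebra. It is normalised by $T$ and acts trivially on $\mathcal E$.

Conversely, let $x$ be a $u$-invariant weight vector in any comodule. Its weight $\mu$ lies in $Q^*$. For $a\in A^{[\lambda]}$ we have
$$\mathcal Q(a)x=\chi(\mu,\lambda)\chi(\lambda,\mu)\epsilon(a)x=\epsilon(a)x.$$
By (2.3), $\mathcal Q(a)$ then acts as $\epsilon(a)$ on the subcomodule generated by $x$. Since $\mathcal Q(c_\lambda)=K_{-2\lambda}$, this subcomodule lies in $\mathcal E$. Thus $Z$ is the algebra of invariants of $u$ in the regular representation on $A$, and likewise on $A'$.

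The Kreimer–Takeuchi theorem [KT] states that, for a comodule algebra over a finite-dimensional Hopf algebra, surjectivity of the Galois map implies that this map is bijective and that the algebra is finitely generated projective over its invariants on each side. It applies to the Hopf surjection $A\to u^*$. Applying the counit to the first factor of $A\otimes_ZA\cong A\otimes u^*$ gives $A/Z^+A\cong u^*$. The same argument applies to $A'$.

A character vanishing on $\mathfrak n$ restricts to a point of $\check G$ which commutes with $\check T$, and so lies in $\check T$. After multiplication by an element of $T$ it kills $Z^+A$, so it is a group-like element of $u$. But $u$ is spanned by entries of triangular corepresentation matrices with diagonal entries in $T$. Its group-like elements therefore lie in $T$. ∎

**Lemma 6.2.** *For $s\in\check T$, the maximal ideals of $B$ containing $\mathfrak m_s$ are the $J_0(t)$ with $\bar t=s$. They are pairwise distinct and $u$-stable.*

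**Proof.** These ideals are maximal and distinct by Lemma 4.1. They contain $\mathfrak m_s$, since $t(bz)=t(b)z(s)$. They are graded, and so are $u$-stable by Lemma 2.2.

Let $\mathfrak a$ be any maximal ideal containing $\mathfrak m_s$. The connected group $T$ acts on the finite-dimensional algebra $B/B\mathfrak m_s$, so $\mathfrak a$ is graded, and $B/\mathfrak a=\operatorname{End}X$ for a graded space $X$. Then $B/(\mathfrak a+\mathfrak n)$ is the endomorphism algebra of the top weight space of $X$. By (4.2) it is commutative, hence equal to $\mathbb C$, and the resulting functional is a character of $A$. By Lemma 6.1 this is some $t\in T$. Thus $\mathfrak a\subseteq\ker t$, so $\mathfrak a=J_0(t)$. ∎

For $g\in\check G$ put $H_g=(A'/\mathfrak m_gA')^*$. These are non-zero subcoalgebras of $A'^\circ$, and together they separate the elements of $A'$. They satisfy $H_gH_h\subseteq H_{gh}$ and $SH_g=H_{g^{-1}}$. The antipode axiom gives $1\in H_gH_{g^{-1}}$, so in fact $H_gH_h=H_{gh}$.

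As $H_1=u|_{A'}$, the group $\check G$ acts on the lattice of $u$-stable two-sided ideals of $B$ by
$$g\mathfrak a=H_g\triangleright\mathfrak a=\{b:H_{g^{-1}}\triangleright b\subseteq\mathfrak a\}.$$
This action takes $B\mathfrak m_x$ to $B\mathfrak m_{gxg^{-1}}$. The largest stable ideal contained in $\mathfrak a$ is $\bigcap_gg\mathfrak a$. In particular,
$$J(t)=\bigcap_{g\in\check G}gJ_0(t).\tag{6.1}$$
By Lemma 6.2, a translate of $J_0(t)$ lying over a point of $\check T$ is again of the form $J_0(t')$.

**Lemma 6.3.** *Let $s=\bar t$, with centraliser $\check G_s$. Then*
$$J(t)+B\mathfrak m_s=\bigcap_{g\in\check G_s}gJ_0(t).$$

**Proof.** Let $\mathcal O$ be the conjugacy class of $s$, which is closed, and define $\pi:\check G\to\mathcal O$ by $\pi(g)=g^{-1}sg$. The adjoint coaction gives an algebra map
$$\psi:B\to Y=(B/J_0(t))\otimes A'$$
with kernel $J(t)$. On $Z$ it is $1\otimes\pi^*$, and $\psi^{-1}(Y\mathfrak m_g)=g^{-1}J_0(t)$.

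The module $Y$ is finite over $\mathbb C[\check G]$, and $\psi(B)$ is a finite $\mathbb C[\mathcal O]$-submodule. By generic freeness, $Y/\psi(B)$ is free over a non-empty open subset of $\mathcal O$. For a point $x$ of that subset, it follows that
$$\psi^{-1}(Y\pi^*\mathfrak m_x)=J(t)+B\mathfrak m_x.$$
The fibre $\pi^{-1}(x)$ is reduced and $Y$ is projective over $\mathbb C[\check G]$, so $Y\pi^*\mathfrak m_x=\bigcap_{\pi(g)=x}Y\mathfrak m_g$. Hence
$$J(t)+B\mathfrak m_x=\bigcap_{\pi(g)=x}g^{-1}J_0(t).$$
Now act by an element which conjugates $x$ to $s$. ∎

**Proposition 6.4.** *Parts (a) and (c) of Theorem 4.3 hold at every root of unity. Moreover, $B/J(t)$ is a finite faithful module over the functions on the conjugacy class of $\bar t$, which has dimension $|\Phi|-|\Phi_t|$. Its fibre at $\bar t$ is $\bigoplus\operatorname{End}V_{t'}$, summed over the $t'$ linked to $t$ with $\bar t'=\bar t$.*

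**Proof.** Let $M$ be a proper stable ideal. The zero set of $M\cap Z$ is non-empty, closed and invariant under conjugation, so it contains a point $s\in\check T$. Since $B/M$ is a finite faithful module over $Z/(M\cap Z)$, we have $M+B\mathfrak m_s\ne B$. By Lemma 6.2, $M$ lies in some $J_0(t)$, and hence in $J(t)$.

Now fix $t$ and put $s=\bar t$. Suppose that $J(t)\subseteq J_0(t')$. Since $J(t)\cap Z$ is the ideal of the class of $s$, some translate of $J_0(t')$ lies over $s$. This translate is a maximal ideal containing the finite intersection in Lemma 6.3, so it is one of the terms. Thus $J_0(t')$ is in the $\check G$-orbit of $J_0(t)$, and $J(t')=J(t)$ by (6.1). Together with the first paragraph, this shows that the maximal stable ideals are exactly the $J(t)$.

It remains to find the $t'$ for which $J_0(t')$ lies in this orbit. The identity component $\check G_s^\circ$ has Weyl group $W_t$, because $\alpha(t)^{\ell_\alpha}=1$ exactly when $\alpha\in\Phi_t$. It permutes the finitely many maximal ideals over $s$. Being generated by one-parameter subgroups, it fixes each of them.

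If $gsg^{-1}\in\check T$, then $g\in N(\check T)\check G_s^\circ$, by conjugacy of maximal tori in $\check G_s^\circ$. So there are at most $[W:W_t]$ such $t'$.

On the other hand, each coset $wW_t$ contains exactly one $w$ with $w\Phi_t^+\subseteq\Phi^+$. For this $w$ we have $J(w\cdot t)=J(t)$ by Lemma 4.2. Since $G$ is simply connected, the stabiliser of $\tilde t$ in $W$ is generated by the reflections $s_\alpha$ with $\alpha(\tilde t)=1$ [St], and so lies in $W_t$. The $[W:W_t]$ elements $w\cdot t$ are therefore distinct, and they exhaust the possibilities. This proves (a).

The description of the fibre follows from Lemmas 6.3 and 4.1. Since $\check G$ is adjoint, the class of $s$ is a point only if $s=1$, that is, if $\alpha_i(t)\in q_i^{2\mathbb N}$ for all $i$. In that case $\check G_s=\check G$ is connected, so $J(t)=J_0(t)$. This proves (c). ∎

**Proposition 6.5.** *Part (b) of Theorem 4.3 holds at every root of unity.*

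**Proof.** Let $I$ define a non-inner coirreducible calculus, and put $\Lambda=A^+/I$. We first show that $\Lambda\bullet\Lambda=0$.

The subspace $\Lambda\bullet Z^+$ is $0$ or $\Lambda$. If it is $\Lambda$, Nakayama's lemma gives an element of $1+Z^+$ which annihilates $\Lambda$. The right annihilator $M$ of $\Lambda$ in $B$ is then a proper stable ideal, containing $I$ and not contained in $A^+$. So $I=M\cap A^+$ is inner, contrary to assumption.

Hence $\Lambda\bullet Z^+=0$. Then $B/I$ is finite-dimensional and all its maximal ideals contain $Z^+$. By Lemma 6.2 and Proposition 6.4 they are stable. Any one of them other than $\Lambda$ would again make the calculus inner. So $\Lambda$ is the only maximal ideal and is nilpotent. By coirreducibility, $\Lambda\bullet\Lambda=0$.

Conversely, a non-zero calculus with $\Lambda\bullet\Lambda=0$ is not inner, since $\theta a=\theta\bullet a$. We are left with finding the irreducible quotients of the finite-dimensional comodule $N=A^+/(A^+\bullet A^+)$. By (2.2), on $N$ we have
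$$ab=l^-(b)\triangleright a=l^+(Sb)\triangleright a.\tag{6.2}$$
Taking $b=c_\lambda$ shows that $K_{2\lambda}$ acts trivially. So the weights of $N$ lie in $Q^*$, and $N$ is a $\check G$-module.

Regard $\mathfrak p=N^*$ as a space of functionals on $A$ which vanish at $1$. Restriction to $Z$ is an equivariant map $\mathfrak p\to\operatorname{Lie}\check G$. If $\xi\in\mathfrak p$ has weight zero, (6.2) shows that it is primitive. Its exponentials are then characters which vanish on $\mathfrak n$, so $\xi\in\operatorname{Lie}T$ by Lemma 6.1. Hence restriction is injective in weight zero.

Every non-zero representation of an adjoint group has a non-zero vector of weight zero, so restriction is injective on all of $\mathfrak p$. Since $\check G$ is simple, either $\mathfrak p=0$, or $\mathfrak p\cong\operatorname{Lie}\check G$ and $\mathfrak p\supseteq\operatorname{Lie}T$.

If $q^2\ne1$, some $\ell_i>1$. Then $E_i$ acts as zero on $\mathfrak p$, but its adjoint action on $\operatorname{Lie}T$ is non-zero. So $\mathfrak p=0$.

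If $q^2=1$, then $l^\pm(A)\subset\mathbb CT$, and by (2.1) every $t\in T$ is a character of $B$. Differentiating at $t=1$ gives $\operatorname{Lie}T\subseteq\mathfrak p$. So $N$ is irreducible of dimension $\dim G$. ∎

This completes the proof of Theorem 4.3.

## 7 Concluding remarks

For $G=SL_2$, put $x=\omega(\tilde t)$, where $\omega$ is the fundamental weight. Away from roots of unity, the inner coirreducible calculi are labelled by the numbers $x+x^{-1}\neq q+q^{-1}$. Those with $x=\pm q^n$, $n\ge1$, are the known finite-dimensional ones. The missing point of the line is filled by the non-inner calculus. If $q^2$ has finite order $\ell>1$, then $x$ and $x^{-1}$ give the same calculus when $x^{2\ell}\ne1$. The $2\ell-1$ values $x\ne q$ with $x^{2\ell}=1$ give distinct finite-dimensional calculi.

In general, the invariant elements of $A$ cease to distinguish the inner calculi at a root of unity. By the proof of Proposition 6.4, the orbit $W\cdot t$ carries $[W_t:\operatorname{Stab}_W(\tilde t)]$ maximal stable ideals, in place of one.

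We have not treated groups which are not simply connected, nor the non-inner calculi on a general cosemisimple Hopf algebra. We have also not listed the calculi which are not coirreducible. Away from roots of unity, $\mathfrak a\mapsto\mathfrak aA$ embeds the ideals of the polynomial ring $C$ among the stable ideals. Such a list would therefore include all closed subschemes of affine $r$-space.
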